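\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MT}{\ensuremath{\mathbf{MT_0}}}
\newcommand{\MID}{\ensuremath{\mathbf{MID}}}
\newcommand{\LL}{\ensuremath{\mathsf{L}}}
\newcommand{\dep}{{=}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Mis}{\mathrm{Mis}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\ALT}[1]{\mathrm{ATIME\text{-}ALT}(\exp_{#1},\mathrm{poly})}
\newcommand{\TOW}{\mathrm{TOWER}(\mathrm{poly})}

\title{Modal Dependence Logics: Optimal Bounds for Completeness and the Complexity of Validity}
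\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen Yang's completeness theorems for \MT{} and \MID, the modal dependence logics with intuitionistic implication. A valid entailment of length $n$ whose implications are nested to rank $k$ has a derivation of size $\exp_{k+1}(O(n))$ in Yang's Hilbert systems, and this is optimal for every $k$. We also determine the complexity of both logics. Validity is complete for $\TOW$. At modal depth $d\geq1$ it is complete for $(d+1)$-fold exponential alternating time with polynomially many alternations. The same construction gives a sharp finite model property, and non-elementary lower bounds for every proof system.

\medskip\noindent
\textbf{Keywords:} dependence logic, team semantics, inquisitive logic, proof complexity, non-elementary complexity.
\end{abstract}

\emph{Modal dependence logic}, due to V\"a\"an\"anen \cite{Vaa}, evaluates formulas on sets of possible worlds, called \emph{teams}. Adding the intuitionistic disjunction and implication, which are also the connectives of inquisitive logic \cite{CR}, yields \emph{full modal downward closed team logic} \MT. Its fragment without the tensor disjunction is \emph{modal intuitionistic dependence logic} \MID. Yang \cite{Yang17} axiomatized both logics and proved that they have the finite model property. Her proofs go through a normal form which may grow by one exponential at each nested implication, and her theorems give no bounds on derivations or countermodels. In this paper we find the optimal bounds.

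Quantitative results are known on both sides of these logics. Without implication, Hannula \cite{Han} showed that validity in (extended) modal dependence logic is NEXPTIME-complete and that entailment is co-NEXPTIME$^{\mathrm{NP}}$-complete. With Boolean negation, validity is complete for alternating exponential time with polynomially many alternations in the propositional case \cite{HKVV}, and L\"uck \cite{Luck} proved that it is $\TOW$-complete in the modal case. For intuitionistic implication, model checking is PSPACE-complete \cite{ELY,GC}. To our knowledge, the complexity of validity in \MT{} and \MID{} has remained undetermined, with an exponential lower bound and a non-elementary upper bound inherited from these works.

Our first result is a quantitative Completeness Theorem. Write $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The \emph{rank} of a formula counts the nesting of implications within disjunctive antecedents. For each $k$, the worst-case length of a shortest derivation, in either of Yang's Hilbert systems, of a valid entailment of rank $k$ and length $n$ is
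\[\exp_{k+1}(\Theta(n))\]
(Theorems \ref{upper} and \ref{lower}). With no restriction on the rank, it is a tower of twos of height $\Theta(n)$.

Our second result shows that no other axiomatization avoids the tower. L\"uck's lower bounds hold, at every modal depth $d\geq1$, already in \MID, without Boolean negation, tensor or dependence atoms (Theorem \ref{complexity}). Smallest countermodels for formulas of depth $d$ in $n$ variables have $\exp_{d+1}(\Theta(n))$ worlds in the worst case (Theorem \ref{fmp}). For $k\geq2$, every proof system needs proofs of size $\exp_k(n^{\varepsilon})$ at rank $k$, and none achieves $\exp_k(n^{O(1)})$ unless nondeterministic $k$-fold exponential time is closed under complement (Theorem \ref{allsystems}).

We build on several known ideas. Coding large sets by nested functions goes back to Stockmeyer \cite{Sto}, and L\"uck \cite{Luck} builds large models in team semantics using Boolean negation. Simulating second-order quantifiers by intuitionistic implication is due to Yang \cite{Yang13}. Engstr\"om and Kontinen \cite{EK} carry this out on full first-order teams, and Lemma \ref{simulation} is a modal version of these translations. The lower bound on derivations uses a variant of Kleene's slash \cite{Kle}; see \cite{FFF,Jer} for its use in proof complexity. The main new observation is that the team diamond can say that some code is \emph{missing} from a team. This supplies a falsum relative to which implication behaves as Boolean negation.

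Section \ref{sec:prel} fixes notation and recalls Yang's systems. Section \ref{sec:der} bounds the length of derivations. Section \ref{sec:comp} treats complexity, countermodels and arbitrary proof systems. Section \ref{sec:concl} says what remains open.

\section{Preliminaries}\label{sec:prel}

The formulas of \MT{} are given by
\[\phi::=p\mid\bot\mid\dep(\alpha_1,\dots,\alpha_r,\beta)\mid\phi\wedge\phi\mid\phi\vee\phi\mid\phi\otimes\phi\mid\phi\to\phi\mid\Box\phi\mid\Diamond\phi.\]
Here and below $\alpha,\beta,\gamma$ are \emph{classical} formulas, that is, formulas without $\vee$ and dependence atoms. The formulas of \MID{} are those without $\otimes$. We let \LL{} stand for either logic, and abbreviate
\[\neg\phi:=\phi\to\bot,\qquad\top:=\neg\bot,\qquad ?\alpha:=\alpha\vee\neg\alpha,\qquad\textstyle\bigsqcup_i\alpha_i:=\neg\bigwedge_i\neg\alpha_i.\]

Let $(W,R,V)$ be a Kripke model and $X\subseteq W$ a team. We write $R^j(X)$ for the set of worlds reachable from $X$ in exactly $j$ steps, and $R(X)$ for $R^1(X)$. Satisfaction is defined as follows:
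\begin{itemize}
\item $X\models p$ iff $X\subseteq V(p)$, and $X\models\bot$ iff $X=\emptyset$;
\item $X\models\phi\wedge\psi$ iff $X$ satisfies both formulas, and $X\models\phi\vee\psi$ iff it satisfies at least one;
\item $X\models\phi\otimes\psi$ iff $X=Y\cup Z$ for some $Y\models\phi$ and $Z\models\psi$;
\item $X\models\phi\to\psi$ iff every $Y\subseteq X$ that satisfies $\phi$ satisfies $\psi$;
\item $X\models\Box\phi$ iff $R(X)\models\phi$;
\item $X\models\Diamond\phi$ iff some $Y\subseteq R(X)$ satisfies $\phi$ and contains a successor of each world of $X$;
\item $X\models\dep(\alpha_1,\dots,\alpha_r,\beta)$ iff $X\models{?\alpha_1}\wedge\dots\wedge{?\alpha_r}\to{?\beta}$.
\end{itemize}
Validity and entailment refer to all teams in all models. So $\phi\models\psi$ iff $\phi\to\psi$ is valid.

We use the following standard facts freely \cite{Yang17}. Satisfaction is downward closed, holds on the empty team, and is unaffected by taking disjoint unions of models. Write $w\models\phi$ for $\{w\}\models\phi$, and put $X_\phi=\{w\in X\mid w\models\phi\}$. A formula $\phi$ is \emph{flat} if $X\models\phi$ is always equivalent to $X_\phi=X$. Classical formulas are flat and have their usual meaning at worlds, and $\wedge$ and $\Box$ preserve flatness. Negations are flat too: $X\models\neg\phi$ iff $X_\phi=\emptyset$, and $X\models\neg\neg\phi$ iff $X_\phi=X$. If $\phi$ is flat, then $X\models\phi\to\psi$ iff $X_\phi\models\psi$.

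\begin{definition}[{\cite[Definition 2.3]{Yang17}}]
The Hilbert system of \MT{} has the rules Modus Ponens and Necessitation, and the following axiom schemes.
\begin{itemize}
\item[(A1)] The usual schemes of intuitionistic propositional logic for $\wedge,\vee,\to,\bot$.
\item[(A2)] $(\alpha\to\phi\vee\psi)\to(\alpha\to\phi)\vee(\alpha\to\psi)$.
\item[(A3)] $\neg\neg\alpha\to\alpha$, \ $\neg\Box\alpha\to\Diamond\neg\alpha$, \ $\neg\Diamond\bot$.
\item[(A4)] $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$, \ $(\Diamond\phi\to\Box\psi)\to\Box(\phi\to\psi)$, \ $\Box(\phi\vee\psi)\to\Box\phi\vee\Box\psi$.
\item[(A5)] $\Box(\phi\to\psi)\to(\Diamond\phi\to\Diamond\psi)$.
\item[(A6)] $\Diamond(\phi\vee\psi)\to\Diamond\phi\vee\Diamond\psi$.
\item[(A7)] $\dep(\alpha_1,\dots,\alpha_r,\beta)\leftrightarrow({?\alpha_1}\wedge\dots\wedge{?\alpha_r}\to{?\beta})$.
\item[(A8)] $\phi\to\phi\otimes\psi$, \ $\phi\otimes\psi\to\psi\otimes\phi$, \ $\phi\otimes(\psi\otimes\chi)\to(\phi\otimes\psi)\otimes\chi$,\\
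$(\phi\to\alpha)\to((\psi\to\alpha)\to(\phi\otimes\psi\to\alpha))$, \ $(\phi\to\chi)\to((\psi\to\theta)\to(\phi\otimes\psi\to\chi\otimes\theta))$,\\
$\phi\otimes(\psi\vee\chi)\to(\phi\otimes\psi)\vee(\phi\otimes\chi)$.
\end{itemize}
The system of \MID{} omits (A8).
\end{definition}

Both systems are sound and complete \cite[Theorems 2.5 and 2.8]{Yang17}. A derivation is a sequence of formulas, its \emph{lines}, and its \emph{size} is the sum of their lengths. The length $|\phi|$ is the number of occurrences of variables, $\bot$, connectives and modalities in $\phi$. When measuring a formula we read each dependence atom as the right-hand side of (A7). This changes the length by a constant factor at most.

\begin{definition}
A formula is a \emph{Harrop formula} if every occurrence of $\vee$ in it lies in the antecedent of an implication. The \emph{rank} $\rk\phi$ of a variable or of $\bot$ is $0$. The rank of a compound formula is the largest rank of an immediate subformula, except that
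\[\rk(\phi\to\psi)=\max(\rk\phi+1,\ \rk\psi)\quad\text{if $\phi$ is not a Harrop formula.}\]
The rank of an entailment $\phi\models\psi$ is $\max(\rk\phi,\rk\psi)$, and its length is $|\phi|+|\psi|$.
\end{definition}

For example, modal logic with $\vee$ has rank $0$, and extended modal dependence logic has rank~$1$.

Following \cite{Luck}, $\ALT{k}$ is the class of problems decidable by an alternating machine in time $\exp_k(n^{O(1)})$ with $n^{O(1)}$ alternations. $\TOW$ is the class of problems decidable in time $\exp_{q(n)}(1)$ for some polynomial $q$. All reductions run in polynomial time.

\section{The length of derivations}\label{sec:der}

\subsection{The upper bound}

We follow Yang's completeness proof and keep track of its cost. Her normal form of $\phi$ is the disjunction of a list $\Res(\phi)$ of classical formulas, called \emph{resolutions}. A variable or $\bot$ is its own only resolution. If $\Res(\phi)=(\alpha_i)_{i\in I}$ and $\Res(\psi)=(\beta_j)_{j\in J}$, then $\Res(\phi\vee\psi)$ is the concatenation of the two lists, and
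\begin{gather*}
\Res(\phi\circ\psi)=(\alpha_i\circ\beta_j)_{i,j}\ \text{ for }\circ\in\{\wedge,\otimes\},\qquad\Res(\Box\phi)=(\Box\alpha_i)_i,\qquad\Res(\Diamond\phi)=(\Diamond\alpha_i)_i,\\
\Res(\phi\to\psi)=\Big(\bigwedge_{i\in I}(\alpha_i\to\beta_{f(i)})\Big)_{f:I\to J}.
\end{gather*}
Let $r(\phi)$ be the length of the list $\Res(\phi)$. Note that $r(\phi)=1$ for Harrop formulas. Define a weight $\omega$ by $\omega(p)=\omega(\bot)=1$, $\omega(\Box\phi)=\omega(\Diamond\phi)=\omega(\phi)+1$, and
\[\omega(\phi\circ\psi)=\omega(\phi)+\omega(\psi)\ \text{ for }\circ\in\{\wedge,\vee,\otimes\},\qquad\omega(\phi\to\psi)=r(\phi)\big(\omega(\phi)+\omega(\psi)\big).\]

\begin{lemma}\label{weight}
For every formula $\chi$ we have $r(\chi)\leq2^{\omega(\chi)}$, and $\chi$ and its resolutions have length less than $2\omega(\chi)$. If $\rk\chi\leq k$, then $2\omega(\chi)\leq\exp_k(2|\chi|)$.
\end{lemma}
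\begin{proof}
The first sentence follows by a direct induction. For the second, put $E_k(t)=\exp_k(2t)$. By induction on $k$, for $s,t\geq1$ we have $E_k(s)+E_k(t)\leq E_k(s+t)$, and also $E_k(s)E_k(t)\leq E_k(s+t)$ if $k\geq1$. We now use induction on $\chi$. Since $E_k(1)\geq2$, the first inequality settles every case except $\chi=\phi\to\psi$ with $\phi$ not Harrop. In that case $\rk\phi\leq k-1$, and
\[2\omega(\chi)\leq2^{\omega(\phi)}\cdot2\omega(\phi)\cdot2\omega(\psi)\leq2^{2\omega(\phi)}\cdot2\omega(\psi)\leq E_k(|\phi|)\,E_k(|\psi|)\leq E_k(|\chi|).\qedhere\]
\end{proof}

\begin{theorem}[Completeness with a bound]\label{upper}
There is an absolute constant $c$ such that, whenever $\phi\models\psi$ is a valid entailment of \LL{} of rank $k$ and length $n$, the formula $\phi\to\psi$ has an \LL-derivation of size at most $\exp_{k+1}(cn)$.
\end{theorem}
\begin{proof}
Put $u=\omega(\phi)+\omega(\psi)$. By Lemma \ref{weight} we have $2u\leq\exp_k(2n)$, so it suffices to find a derivation of size $2^{O(u)}$. After using (A7) we may assume that no dependence atoms occur. There are fewer than $2u$ subformulas, each with at most $2^u$ resolutions of length less than $2u$.

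First we derive $\chi\leftrightarrow\bigvee\Res(\chi)$ for each subformula $\chi$ in turn. If the main operator is $\wedge$, $\otimes$, $\Box$ or $\Diamond$, we distribute it over $\vee$, using \cite[Proposition 2.4]{Yang17}. For an implication we use (A1) and (A2) to pass through
\[\Big(\bigvee_i\alpha_i\to\bigvee_j\beta_j\Big),\qquad\bigwedge_i\Big(\alpha_i\to\bigvee_j\beta_j\Big),\qquad\bigwedge_i\bigvee_j(\alpha_i\to\beta_j),\qquad\bigvee_f\bigwedge_i(\alpha_i\to\beta_{f(i)}).\]
The last passage treats one conjunct at a time, so its intermediate disjunctions have at most $r(\chi)$ members. In all there are $2^{O(u)}$ steps. Each replaces a subformula, in a formula of length $2^{O(u)}$, according to one of finitely many derivable equivalence schemes. Such a replacement has a derivation of size polynomial in the length of the formula.

Next, a valid classical formula of length $s$ has a derivation of size $2^{O(s)}$. Indeed, it has a proof in the usual cut-free sequent calculus for $\mathbf K$. Every sequent in that proof is a pair of sets of subformulas, so at most $4^s$ distinct sequents occur. On classical formulas, \LL{} has all axioms and rules of $\mathbf K$, with $\otimes$ as disjunction \cite[Lemma 2.7]{Yang17}. Reading $\Gamma\Rightarrow\Delta$ as $\neg(\bigwedge\Gamma\wedge\bigwedge\neg\Delta)$, it therefore simulates each sequent rule in size $s^{O(1)}$.

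Finally, each $\alpha\in\Res(\phi)$ entails some $\beta\in\Res(\psi)$. Otherwise choose for each $\beta$ a world satisfying $\alpha\wedge\neg\beta$. In the disjoint union of their models, these worlds form a team satisfying $\phi$ but not $\psi$. We derive these at most $2^u$ implications $\alpha\to\beta$, each in size $2^{O(u)}$, and combine them by (A1).
\end{proof}

\subsection{Coding large sets}

Fix $n\geq1$ and variables $x_1,\dots,x_n,b$. We write $b(w)\in\{0,1\}$ for the truth value of $b$ at $w$. Let $T_0=\{0,1\}^n$, and let $T_{j+1}$ be the set of functions $T_j\to\{0,1\}$. Then $|T_j|=\exp_{j+1}(n)$.

\begin{definition}
Every world $w$ is \emph{$0$-good}, and its \emph{code} $c_0(w)\in T_0$ lists the values of $x_1,\dots,x_n$ at $w$. A world $w$ is \emph{$(j+1)$-good} if all its successors are $j$-good and
\[\{(c_j(v),b(v))\mid wRv\}\]
is the graph of a total function $T_j\to\{0,1\}$. This function is the code $c_{j+1}(w)\in T_{j+1}$.
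\end{definition}

The codes of $w$ do not depend on the value of $b$ at $w$ itself. By induction, every element of $T_j$ is therefore the code of a $j$-good world in some finite model. Define
\[C_0={?x_1}\wedge\dots\wedge{?x_n},\qquad D_j=C_j\to{?b},\qquad C_{j+1}=\Box D_j,\qquad N_{j+1}=\Diamond D_j.\]
The formulas $C_j$ and $N_j$ have rank and modal depth $j$, and $|C_j|=6n+7j-1$.

We shall often use the following observation. Let $S$ be a set of functions $I\to\{0,1\}$. The only function that differs from $g$ everywhere is $1-g$, so
\begin{equation}\label{agree}
\text{some $g:I\to\{0,1\}$ agrees with each $f\in S$ at some point}\iff S\neq\{0,1\}^I.
\end{equation}

\begin{lemma}\label{codes}
Let $X$ be a team of $j$-good worlds.
\begin{enumerate}
\item[(a)] $X\models C_j$ iff $c_j$ is constant on $X$.
\item[(b)] $X\models D_j$ iff $\{(c_j(v),b(v))\mid v\in X\}$ is the graph of a partial function.
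\item[(c)] If $j\geq1$, then $X\models N_j$ iff some element of $T_j$ is not the code of a world of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (a) is clear for $j=0$, and (a) implies (b) for the same $j$. Let $j\geq1$ and assume (b) for $j-1$. The pairs $(c_{j-1}(v),b(v))$ with $v\in R(X)$ form the union of the graphs of the total functions $c_j(w)$, $w\in X$. This union is a function iff these functions coincide, which gives (a).

Moreover, $X\models\Diamond D_{j-1}$ iff there is $g\in T_j$ such that each $w\in X$ has a successor $v$ with $b(v)=g(c_{j-1}(v))$. This says that $g$ agrees with each $c_j(w)$ at some point, so (c) follows from \eqref{agree}.
\end{proof}

\subsection{The lower bound}

Fix a derivation $\pi$ in \MT{} and a nonempty team $X$ in some model. Let $\Gamma_\pi$ be the set of classical $\gamma$ such that some line of $\pi$ has the form $\Box(\gamma\to\psi)\to(\Diamond\gamma\to\Diamond\psi)$. Then $|\Gamma_\pi|$ is at most the number of lines. We modify Kleene's slash so that diamonds must be witnessed in $\Gamma_\pi$.

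\begin{definition}
The formulas \emph{slashed} at $X$ are defined by recursion.
\begin{itemize}
\item A formula of the form $p$, $\bot$, $\dep(\vec\alpha,\beta)$, $\phi\otimes\psi$, $\Box\phi$, or $\Diamond\alpha$ with $\alpha$ classical, is slashed iff $X$ satisfies it.
\item $\phi\wedge\psi$ is slashed iff both conjuncts are, and $\phi\vee\psi$ is slashed iff some disjunct is.
\item $\phi\to\psi$ is slashed iff $X\models\phi\to\psi$ and, if $\phi$ is slashed, so is $\psi$.
\item For non-classical $\phi$, the formula $\Diamond\phi$ is slashed iff it has a \emph{witness}, that is, a formula $\gamma\in\Gamma_\pi$ with $X\models\Diamond\gamma$ and $X\models\Box(\gamma\to\phi)$.
\end{itemize}
A formula is \emph{stable} if it is slashed whenever $X$ satisfies it.
\end{definition}

By induction, $X$ satisfies every slashed formula. The formulas of the first clause are stable, and stability is preserved by $\wedge$ and $\vee$. An implication $\phi\to\psi$ is stable if $\psi$ is stable or $X\not\models\phi$. In particular, classical formulas are stable, and a formula $\Diamond\phi$ with a witness is slashed whether or not $\phi$ is classical.

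\begin{lemma}\label{slash}
Every line of $\pi$ is slashed at $X$.
\end{lemma}
\begin{proof}
All lines are valid, by soundness. So conclusions of Necessitation are slashed, and Modus Ponens clearly preserves being slashed. The axioms (A3), (A4), (A7) and (A8) are stable by the preceding remarks. So is $\bot\to\phi$, because $X\neq\emptyset$.

A valid formula $\phi_1\to(\dots\to(\phi_r\to\psi))$ is slashed provided that $\psi$ is slashed whenever all the $\phi_i$ are. This condition is immediate for the remaining schemes in (A1). We check it for the other three axioms.

(A2) Let $\alpha\to\phi\vee\psi$ be slashed. If $X\models\alpha$, then $\alpha$ is slashed, and hence so is one of $\phi,\psi$. Then one of $\alpha\to\phi$, $\alpha\to\psi$ is slashed. If $X\not\models\alpha$, both of these implications are stable, and $X$ satisfies one of them.

(A5) Let $\Box(\phi\to\psi)$ and $\Diamond\phi$ be slashed. If $\phi$ is classical, then $\phi\in\Gamma_\pi$, and $\phi$ is a witness for $\Diamond\psi$. Otherwise the witness for $\Diamond\phi$ is a witness for $\Diamond\psi$.

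(A6) Let $\Diamond(\phi\vee\psi)$ be slashed. It has a witness $\gamma$, since $\phi\vee\psi$ is not classical. The team $R(X)_\gamma$ satisfies $\phi$ or $\psi$, so $\gamma$ is a witness for $\Diamond\phi$ or for $\Diamond\psi$.
\end{proof}

\begin{theorem}[Optimality]\label{lower}
Let $k\geq0$ and $n\geq1$, and let $z$ be a new variable. The \MID-entailment
\[\Box z\to\Diamond C_k\ \models\ \Diamond(z\to C_k)\]
is valid and has rank $k$ and length $12n+14k+5$. Every derivation of the corresponding implication, in \MID{} or in \MT, has at least $\exp_{k+1}(n)$ lines.
\end{theorem}
\begin{proof}
Suppose $X\models\Box z\to\Diamond C_k$. Then $X_{\Box z}\models\Diamond C_k$, as shown by some team $Y\subseteq R(X_{\Box z})$. For each remaining world of $X$, add to $Y$ a successor at which $z$ is false. The resulting team shows that $X\models\Diamond(z\to C_k)$. So the entailment is valid.

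Let $\pi$ be a derivation of the implication. Take a model containing, for each $t\in T_k$, a $k$-good world $v_t$ with code $t$ at which $z$ is true. Add a world $v$ at which $z$ is false, and a world $u$ whose successors are $v$ and all the $v_t$. For each $t$, add also a world $u_t$ whose only successor is $v_t$.

Consider $X=\{u,u_t\}$. We have $X_{\Box z}=\{u_t\}$ and $v_t\models C_k$. So $X$ satisfies $\Box z\to\Diamond C_k$ but not $\Box z$, and therefore $\Box z\to\Diamond C_k$ is slashed at $X$. By Lemma \ref{slash}, $\Diamond(z\to C_k)$ is slashed and has a witness $\gamma_t\in\Gamma_\pi$.

From $u_t\models\Diamond\gamma_t$ we get $v_t\models\gamma_t$. For $t'\neq t$, the team $\{v_t,v_{t'}\}\subseteq R(X)$ satisfies $z$ but not $C_k$, by Lemma \ref{codes}. Since $R(X)\models\gamma_t\to(z\to C_k)$, it follows that $v_{t'}\not\models\gamma_t$. Hence the formulas $\gamma_t$ are pairwise distinct, and $|\Gamma_\pi|\geq|T_k|$.
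\end{proof}

The proof still works if all valid classical formulas are added as axioms, since these are stable. So the bound does not come from the difficulty of $\mathbf K$. Taking $n=1$, and noting that rank is bounded by length, we see from Theorems \ref{upper} and \ref{lower} that the worst case over all ranks is a tower of linear height.

\section{Complexity and countermodels}\label{sec:comp}

The main result of this section is the following.

\begin{theorem}\label{complexity}
The validity problems of \MID{} and \MT{} are $\TOW$-complete. Restricted to formulas of modal depth at most $d$, both are $\ALT{d+1}$-complete for every $d\geq1$. For \MT{} this also holds for $d=0$.
\end{theorem}

The same follows for entailment between formulas. For the lower bound we represent assignments into $T_d$ by worlds, and evaluate second-order sentences on the team of all assignments.

\subsection{Worlds as assignments}

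Fix $d,m,n\geq1$ and further variables $y_1,\dots,y_m$, called \emph{labels}.

\begin{definition}
A world $w$ is a \emph{row} if its successors are $(d-1)$-good, none of them satisfies two labels, and for each $l\leq m$ the set
\[\{(c_{d-1}(v),b(v))\mid wRv\text{ and }v\models y_l\}\]
is the graph of a function $s_w(l)\in T_d$. Thus a row determines an assignment $s_w\in T_d^m$.
\end{definition}

For $l,l'\leq m$ and nonempty $I\subseteq\{1,\dots,m\}$, define the following formulas of depth $d$:
\begin{gather*}
\Con_l=\Box(y_l\to D_{d-1}),\qquad\Eq_{l,l'}=\neg\neg\Box\big((y_l\sqcup y_{l'})\to D_{d-1}\big),\\
\Mis_I=\Diamond\Big(\bigsqcup_{l\in I}y_l\wedge\bigwedge_{l\in I}(y_l\to D_{d-1})\Big).
\end{gather*}

\begin{lemma}\label{rows}
Let $X$ be a team of rows and $S=\{s_w\mid w\in X\}$.
\begin{enumerate}
\item[(a)] $X\models\Con_l$ iff $s(l)$ is the same for all $s\in S$.
\item[(b)] $X\models\Eq_{l,l'}$ iff $s(l)=s(l')$ for all $s\in S$.
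\item[(c)] $X\models\Mis_I$ iff some element of $T_d^I$ is not the restriction of any $s\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items (a) and (b) follow from Lemma \ref{codes}(b), as a union of graphs of total functions is a function iff they coincide. For (c), recall that no successor carries two labels. So $X\models\Mis_I$ iff there is $g:I\times T_{d-1}\to\{0,1\}$ such that each $w\in X$ has, for some $l\in I$, a successor $v\models y_l$ with $b(v)=g(l,c_{d-1}(v))$. View the restriction of $s_w$ to $I$ as a function on $I\times T_{d-1}$, and apply \eqref{agree}.
\end{proof}

To recognize rows we must say that certain functions are total. The formulas $N_j$ do this at every level except the lowest, where we use an assumption that Section \ref{sec:rich} will remove. Call a world \emph{rich} if, for all $l\leq m$ and $a\in T_0$, it has a successor $v\models y_l$ with $c_0(v)=a$. For $j\geq1$, call a team $X$ \emph{$j$-rich} if all worlds of $R^{j-1}(X)$ are rich. Put $N_0=\bot$ and $G_0=\top$, and define the flat formulas
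\begin{align*}
G_{j+1}&=\Box G_j\wedge\neg\neg C_{j+1}\wedge\neg\Box N_j,\\
G&=\Box G_{d-1}\wedge\Box\bigwedge_{l<l'}\neg(y_l\wedge y_{l'})\wedge\bigwedge_l\big(\neg\neg\Con_l\wedge\neg\Box(y_l\to N_{d-1})\big).
\end{align*}

\begin{lemma}\label{recognize}
\begin{enumerate}
\item[(a)] A $d$-rich team satisfies $G$ iff it consists of rows.
\item[(b)] There is a $d$-rich team $U$ of rows with $\{s_w\mid w\in U\}=T_d^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We first show by induction on $j\geq1$ that, if $\{w\}$ is $j$-rich, then $w\models G_j$ iff $w$ is $j$-good. The conjunct $\Box G_{j-1}$ says that all successors of $w$ are $(j-1)$-good. This is trivial for $j=1$ and is the induction hypothesis otherwise. Given this, $\neg\neg C_j$ says that the pairs $(c_{j-1}(v),b(v))$ with $wRv$ form a partial function. If $j\geq2$, then $\neg\Box N_{j-1}$ says that this function is total, by Lemma \ref{codes}(c). If $j=1$, richness implies both totality and $\neg\Box N_0$.

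The same argument, applied for each $l$ to the successors satisfying $y_l$, shows that $w\models G$ iff $w$ is a row, whenever $\{w\}$ is $d$-rich. Since $G$ is flat, (a) follows.

(b) Take worlds $(j,t,\epsilon,l)$ for $0\leq j<d$, $t\in T_j$, $\epsilon\in\{0,1\}$ and $l\leq m$. At such a world $b$ has value $\epsilon$, the only true label is $y_l$, and $c_0$ has value $t$ if $j=0$. Let $(j+1,f,\epsilon,l)$ see all the worlds $(j,t,f(t),l')$. Then $(j,t,\epsilon,l)$ is $j$-good with code $t$, and it is rich if $j=1$. For each $s\in T_d^m$ add a world that sees all the worlds $(d-1,t,s(l)(t),l)$. These new worlds form $U$.
\end{proof}

\subsection{Enforcing richness}\label{sec:rich}

We let the team contain auxiliary worlds, one for each element of $T_0$, against which the other worlds are tested. With new variables $p,e_1,\dots,e_n$, put
\begin{align*}
P&=\Box\bigwedge_ly_l\wedge\bigwedge_i\Big((x_i\to\Box x_i)\wedge(\neg x_i\to\Box\neg x_i)\wedge\Diamond\big(e_i\wedge\bigwedge_{i'\neq i}\neg e_{i'}\big)\Big),\\
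\Gap&=p\to\Diamond\Big(\bigsqcup_ie_i\wedge\bigwedge_i(e_i\to{?x_i})\Big),\\
\Tot&=\bigwedge_l\Big((p\to C_0)\to\big(\neg p\vee\Diamond(y_l\wedge C_0)\big)\Big).
\end{align*}
For formulas $\phi,\psi$ without the new variables, define
\[\phi^\circ=\Box^{d-1}\big((p\to P)\wedge\Tot\big)\wedge(\Box^{d-1}\neg p\to\phi),\qquad\psi^\bullet=\Box^{d-1}\Gap\vee(\Box^{d-1}\neg p\to\psi).\]
The added parts have modal depth at most $d$ and rank at most $1$.

\begin{lemma}\label{wrapper}
\begin{enumerate}
\item[(a)] A team satisfying $\phi^\circ$ but not $\psi^\bullet$ has a $d$-rich subteam satisfying $\phi$ but not $\psi$.
\item[(b)] If some $d$-rich team satisfies $\phi$ but not $\psi$, then some team satisfies $\phi^\circ$ but not $\psi^\bullet$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $Z\models p\to P$. Each $v\in Z_p$ passes its $0$-code on to all its successors, and for each $i$ it has a successor satisfying $e_i$ and no other $e_{i'}$. So $Z\models\Gap$ iff some $a\in T_0$ agrees with each $c_0(v)$, $v\in Z_p$, in some coordinate. By \eqref{agree},
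\begin{equation}\label{gap}
Z\not\models\Gap\iff\{c_0(v)\mid v\in Z_p\}=T_0.
\end{equation}

(a) Let $X$ satisfy $\phi^\circ$ but not $\psi^\bullet$, and put $Z=R^{d-1}(X)$. Take $u\in Z_{\neg p}$, $a\in T_0$ and $l\leq m$. By \eqref{gap} there is $v\in Z_p$ with $c_0(v)=a$. The team $\{u,v\}$ satisfies $p\to C_0$ but not $\neg p$. By $\Tot$, it satisfies $\Diamond(y_l\wedge C_0)$. All successors of $v$ have $0$-code $a$, so $u$ has a successor with $0$-code $a$ that satisfies $y_l$. Hence every world of $Z_{\neg p}$ is rich. The subteam $X_{\Box^{d-1}\neg p}$ is therefore $d$-rich, and it satisfies $\phi$ but not $\psi$.

(b) Let $X$ be $d$-rich and satisfy $\phi$ but not $\psi$. We may assume that $p$ is false everywhere in its model. For each $a\in T_0$ add a disjoint path with $d-1$ edges, ending in a world $v_a\models p$ with $c_0(v_a)=a$. Give $v_a$ exactly $n$ new successors, chosen so that $v_a\models P$. Let $X'$ consist of $X$ and the initial worlds of these paths, and put $Z=R^{d-1}(X')$.

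Then $Z$ consists of the $v_a$ and of rich worlds falsifying $p$. It satisfies $p\to P$, and it fails $\Gap$ by \eqref{gap}. A subteam of $Z$ that satisfies $p\to C_0$ but not $\neg p$ contains exactly one $v_a$. Each of its worlds has, for each $l$, a successor with $0$-code $a$ satisfying $y_l$. So $Z\models\Tot$. Finally $X'_{\Box^{d-1}\neg p}=X$, and hence $X'$ satisfies $\phi^\circ$ but not $\psi^\bullet$.
\end{proof}

\subsection{Simulating second-order logic}

Call a second-order sentence in the empty vocabulary \emph{normal} if it has the form
\[\sigma=Q_1f_1\dots Q_hf_h\,\forall u_1\dots\forall u_q\,\theta,\qquad q\geq1.\]
Here the $f_i$ are function variables, and $\theta$ is built by $\wedge$ and $\neg$ from equations between the terms $u_l$ and $f_i(\vec u_i)$. Each $\vec u_i$ is a tuple of distinct variables among $u_1,\dots,u_q$ that depends only on $i$. The next lemma is standard; the encoding is Fagin's \cite{Fag}, and the normal form is as in \cite{Yang13,EK}.

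\begin{lemma}\label{machines}
Let $M$ be a one-tape alternating machine. From an input $x$ and a number $a$ in unary, one can compute in polynomial time a normal sentence $\sigma$ with the following property. If $M$ on input $x$ makes at most $a$ alternations and halts in fewer than $t$ steps, where $t>|x|+1$, then $\sigma$ is true in a set of size $t$ iff $M$ accepts $x$. If $M$ has only existential states, then all $Q_i$ are $\exists$.
\end{lemma}
\begin{proof}
Quantify existentially a linear order, which indexes times and tape cells. A maximal run of existential or of universal steps is a $t\times t$ table, coded by a fixed number of binary relations. A fixed first-order formula says that a table is such a run and continues a given table. A formula of size polynomial in $|x|$ describes the initial configuration. Quantifying over $a+1$ tables in alternation, we express acceptance in polynomial size.

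Now move the second-order quantifiers to the front, replace each relation by an equation between two functions, and Skolemize the first-order part. Replace each occurrence $f(\vec\tau)$ of a term by $f(\vec v)$, adding the premise $\vec v=\vec\tau$ for new universal variables $\vec v$. If $f$ then occurs as $f(\vec v_1),\dots,f(\vec v_r)$, replace $f(\vec v_j)$ by $g_j(\vec v_j)$ for $j\geq2$. Quantify the new $g_j$ existentially after all other functions, and add the conjuncts $\vec v_j=\vec v_1\to g_j(\vec v_j)=f(\vec v_1)$, which force $g_j=f$.
\end{proof}

Given a normal $\sigma$, take $m=q+h$. The index $l\leq q$ represents $u_l$, and the index $q+i$ represents $f_i(\vec u_i)$. Let $\theta^*$ result from $\theta$ by replacing each equation with the corresponding formula $\Eq_{l,l'}$. Put
\[F_i=\Big(\bigwedge_{u_l\in\vec u_i}\Con_l\Big)\to\Con_{q+i},\qquad I_i=\{1,\dots,q\}\cup\{q+i+1,\dots,q+h\}.\]
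Define $\Phi_h=\theta^*$ and, for $i=h,\dots,1$,
\[\Phi_{i-1}=\begin{cases}F_i\to\Phi_i&\text{if }Q_i=\forall,\\\big(F_i\to(\Phi_i\to\Mis_{I_i})\big)\to\Mis_{I_{i-1}}&\text{if }Q_i=\exists.\end{cases}\]

\begin{lemma}\label{simulation}
If $\sigma$ is true in $T_d$, then every team of rows satisfies $\Phi_0$. If $\sigma$ is false in $T_d$, then the team $U$ of Lemma \ref{recognize} does not satisfy $\Phi_0$.
\end{lemma}
\begin{proof}
The subteams of a team $X$ of rows determine exactly the subsets of $S=\{s_w\mid w\in X\}$. By Lemma \ref{rows}, the truth on $X$ of a formula $\chi$ built from $\Con_l$, $\Eq_{l,l'}$, $\Mis_I$ and $\bot$ by $\wedge$ and $\to$ thus depends only on $S$. We write $S\models\chi$. In particular, $S\models\theta^*$ iff each $s\in S$ satisfies $\theta$, reading $s(q+i)$ for $f_i(\vec u_i)$. Also, $S\models F_i$ iff $s(q+i)$ is a function of $s(\vec u_i)$ on $S$.

For functions $f_1,\dots,f_i$ on $T_d$, let
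\[A(f_1,\dots,f_i)=\{s\in T_d^m\mid s(q+j)=f_j(s(\vec u_j))\text{ for all }j\leq i\}.\]
Restriction to $I_i$ is a bijection from this set onto $T_d^{I_i}$. So its subsets that satisfy $\Mis_{I_i}$ are exactly its proper subsets, and
\begin{equation}\label{neg}
A(f_1,\dots,f_i)\models\chi\to\Mis_{I_i}\iff A(f_1,\dots,f_i)\not\models\chi.
\end{equation}
A subset of $A(f_1,\dots,f_{i-1})$ satisfies $F_i$ iff it is contained in $A(f_1,\dots,f_i)$ for some $f_i$. By downward closure,
\begin{equation}\label{all}
A(f_1,\dots,f_{i-1})\models F_i\to\chi\iff A(f_1,\dots,f_i)\models\chi\text{ for all }f_i.
\end{equation}
By \eqref{neg}, \eqref{all} and downward induction on $i$, the set $A(f_1,\dots,f_i)$ satisfies $\Phi_i$ iff the formula $Q_{i+1}f_{i+1}\dots Q_hf_h\forall\vec u\,\theta$ is true of $f_1,\dots,f_i$. For $i=0$ this says that $T_d^m\models\Phi_0$ iff $\sigma$ is true. Downward closure completes the proof.
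\end{proof}

\begin{proof}[Proof of Theorem \ref{complexity}]
L\"uck \cite{Luck} proved the stated upper bounds for the logic with classical formulas, $\wedge,\otimes,\Box,\Diamond$ and Boolean negation ${\sim}$. The equivalences
\[\phi\vee\psi\equiv{\sim}({\sim}\phi\wedge{\sim}\psi),\qquad\phi\to\psi\equiv{\sim}\big(\top\otimes(\phi\wedge{\sim}\psi)\big)\]
translate \MT{} into that logic, with linear growth and the same modal depth.

For the lower bounds, first let $d\geq1$. By Lemmas \ref{recognize}, \ref{wrapper} and \ref{simulation}, a normal sentence $\sigma$ is true in a set of size $\exp_{d+1}(n)$ iff the formula
\[G^\circ\to\Phi_0^\bullet\]
is valid. This is an \MID-formula of depth $d$, computable in time polynomial in $d$, $n$ and $|\sigma|$. Given a problem in $\ALT{d+1}$ and an input $x$, choose $n$ polynomial in $|x|$ such that $n>|x|$ and $\exp_{d+1}(n)$ exceeds the running time of a one-tape machine for the problem. Then apply Lemma \ref{machines}. For a problem in $\TOW$, let $d$ be polynomial in $|x|$ as well.

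For $d=0$ and \MT, use variables $x_{l,i}$ with $l\leq m$ and $i\leq n$. Regard every world $w$ as a row, where $s_w(l)\in T_0$ lists the values of $x_{l,1},\dots,x_{l,n}$. Put
\[\Con_l=\bigwedge_i{?x_{l,i}},\qquad\Eq_{l,l'}=\bigwedge_i(x_{l,i}\leftrightarrow x_{l',i}),\qquad\Mis_I=\bigotimes_{l\in I,\ i\leq n}{?x_{l,i}}.\]
A formula like the last one is used in \cite{HKVV}. Lemma \ref{rows} holds for these formulas, again by \eqref{agree}. So Lemma \ref{simulation} holds with $U$ the team of all valuations, and $\Phi_0$ is valid iff $\sigma$ is true in $T_0$.
\end{proof}

The one remaining case is easier, because of the coherence of inquisitive formulas (cf.\ \cite{CG}).

\begin{proposition}
Validity for \MID-formulas of modal depth $0$ is PSPACE-complete.
\end{proposition}
\begin{proof}
If a team fails such a formula $\phi$, so does a subteam with at most $|\phi|$ worlds. This follows by induction. For $\psi\vee\chi$, take the union of two such subteams. For $\psi\to\chi$, take a subteam satisfying $\psi$ and failing $\chi$, and shrink it using the hypothesis for $\chi$. So it suffices to check all teams of at most $|\phi|$ valuations, and model checking is PSPACE-complete \cite{GC}. Conversely, $X\models\phi$ iff $\alpha_X\to\phi$ is valid, where the classical formula $\alpha_X$ lists the valuations that occur in $X$.
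\end{proof}

\subsection{Two applications}

We first give the sharp form of the finite model property \cite[Theorem 2.17]{Yang17}. The upper bound is the familiar count of modal types, as in \cite{Luck}.

\begin{theorem}[Finite Model Property]\label{fmp}
A non-valid \MT-formula of modal depth $d$ in $n$ variables fails in a model with at most $\exp_{d+1}(n+1)$ worlds. For all $d,n\geq1$ there is a non-valid \MID-formula of depth $d$ and length $O(n^2+d^2)$, in $2n+3$ variables, that holds on every team with fewer than $\exp_{d+1}(n)$ worlds.
\end{theorem}
\begin{proof}
Let $\Delta_0$ be the set of valuations of the $n$ variables, and let $\Delta_{j+1}=\Delta_0\times\wp(\Delta_j)$. Turn the disjoint union of $\Delta_0,\dots,\Delta_d$ into a model in which $(a,S)$ has valuation $a$ and successor set $S$. Every world of every model agrees with some element of $\Delta_d$ on the classical formulas of depth at most $d$ in these variables. If $\phi$ is not valid, each of its resolutions therefore fails somewhere in $\Delta_d$, so the team $\Delta_d$ fails $\phi$. By induction, $n+1+|\Delta_j|\leq\exp_{j+1}(n+1)$. The model has at most $2|\Delta_d|$ worlds, and this is at most $\exp_{d+1}(n+1)$.

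For the second claim, take $m=1$ and the formula $G^\circ\to\Mis_{\{1\}}^\bullet$. It is not valid, by Lemmas \ref{rows}, \ref{recognize} and \ref{wrapper}(b). By Lemma \ref{wrapper}(a), a team that fails it contains a team of rows that fails $\Mis_{\{1\}}$, and so has at least $|T_d|$ worlds.
\end{proof}

Finally we consider arbitrary proof systems in the sense of Cook and Reckhow \cite{CoR}. Proofs are strings that can be checked in polynomial time, and exactly the valid entailments have proofs.

\begin{theorem}\label{allsystems}
Let $k\geq2$, and consider the valid \MID-entailments of rank at most $k$ and modal depth at most $k-1$. Write $n$ for the length of an entailment.
\begin{enumerate}
\item[(a)] There is $\varepsilon>0$ such that, in every proof system, infinitely many of them have no proof of size at most $\exp_k(n^\varepsilon)$.
\item[(b)] If in some proof system they all have proofs of size $\exp_k(n^{O(1)})$, then $\mathrm{NTIME}(\exp_k(n^{O(1)}))$ is closed under complement.
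\end{enumerate}
\end{theorem}
\begin{proof}
Put $d=k-1$. Let $\sigma$ be a normal sentence with all $Q_i=\exists$, and put
\[\phi=G\wedge F_1\wedge\dots\wedge F_h\wedge\theta^*,\qquad\psi=\Mis_{I_h}.\]
Suppose a $d$-rich team satisfies $\phi$ but not $\psi$. Then it consists of rows and realizes all values of $\vec u$. It therefore defines total functions $f_1,\dots,f_h$ that witness $\sigma$ in $T_d$. Conversely, if $f_1,\dots,f_h$ witness $\sigma$, the subteam of $U$ corresponding to $A(f_1,\dots,f_h)$ satisfies $\phi$ but not $\psi$. By Lemma \ref{wrapper}, $\phi^\circ\models\psi^\bullet$ iff $\sigma$ is false in $T_d$.

The formulas $\Con_l$ and $\Mis_I$ have rank $d$, while $G$, $F_i$ and $\theta^*$ have rank at most $d+1$. So this entailment has rank at most $k$, and it has depth $d$. By Lemma \ref{machines}, the complement of every problem in $\mathrm{NTIME}(\exp_k(n^{O(1)}))$ reduces to the validity of such entailments. Guessing a proof gives (b).

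For (a), let $H$ be the set of codes $x$ of nondeterministic machines that accept $x$ within $\exp_k(|x|)$ steps, where codes may be padded. The reduction for the complement of $H$ has outputs of length at most $|x|^c$ for long $x$, with $c$ a constant. Put $\varepsilon=1/(2c)$. If (a) failed, some nondeterministic machine would accept the complement of $H$ in time $\exp_k(\sqrt{|x|})^{O(1)}$. This is less than $\exp_k(|x|)$ for long $x$. Running the machine on a sufficiently long code of itself gives a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have determined the cost of Yang's completeness theorems at every rank, and the complexity of validity in \MT{} and \MID{} at every modal depth. Yang's normal form argument is optimal for her Hilbert systems, up to the constant at the top of the tower. From depth $1$ onwards, intuitionistic implication is as expensive as Boolean negation, although it preserves downward closure. Since our hard formulas for $d\geq1$ contain neither tensors nor dependence atoms, the lower bounds hold already for inquisitive logic with the two team modalities.

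Two questions remain. For arbitrary proof systems, the unconditional bound of Theorem \ref{allsystems} is one exponential below that of Theorem \ref{lower}, and we exclude the lower level only under a complexity assumption. For Yang's own systems, we have not determined the exact height of the tower when formulas are graded by modal depth instead of rank.

\end{document}
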